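\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Optimal control of the Dyson equation: a short proof]{Optimal control of the Dyson equation:\\ a short proof of the viscosity characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertucci, Lions and Souganidis characterized the value function of the controlled Dyson equation, for regular terminal costs and for a prescribed target, as the unique viscosity solution to a Hamilton-Jacobi-Bellman equation on the Wasserstein space. We give a short, self-contained proof. One elementary lemma on order statistics transfers the dynamics and the notion of solution to the cone of quantile functions. There the singular drift derives from a convex function, and a single comparison argument treats both types of terminal data. A regular terminal cost need only be continuous with a linear lower bound. We also adjust the original statement in three places and show that each adjustment is needed.
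\end{abstract}
\maketitle

\section{Introduction}

The large deviations of the Dyson Brownian motion lead to an optimal control problem for a nonlocal transport equation; see Guionnet and Zeitouni \cite{GZ}. Bertucci, Lions and Souganidis \cite{BLS} recently characterized its value function as the unique viscosity solution to an infinite dimensional Hamilton-Jacobi-Bellman (HJB) equation. The purpose of this paper is to give a simpler proof of their theorem.

We first describe the problem and the result. The exact statements are Theorems \ref{thm:regular} and \ref{thm:target}.

The state is an element of $\Pt$, the space of probability measures on $\R$ with finite second moment. Under a control $\alpha$, it evolves by
\begin{equation}\label{eq:dyson}
\partial_s m+\partial_x\big(m(H[m]+\alpha)\big)=0\ \text{ in }\ \R\times(t,T),\qquad m_t=\mu,
\end{equation}
where $H[m](x)=\mathrm{PV}\int (x-y)^{-1}dm(y)$ is the Hilbert transform. The value function is
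\begin{equation}\label{eq:value}
U(\mu,t)=\inf_{(\alpha,m)}\Big\{\int_t^T\Big[\frac12\int_\R\alpha^2\,dm_s+F(m_s)\Big]ds+U_T(m_T)\Big\}.
\end{equation}
In the regular problem $U_T$ is continuous. In the target problem $U_T=\mathbf 1_\nu$, the function equal to $0$ at $\nu$ and to $+\infty$ elsewhere. The main result of \cite{BLS}, Theorems 6.2 and 6.3 there, is that in both cases $U$ is the unique viscosity solution to
\begin{equation}\label{eq:hjb}
-\partial_tU+\frac12\int_\R|D_\mu U|^2d\mu-\int_\R D_\mu U\,H[\mu]\,d\mu=F(\mu)\ \text{ in }\ \Pt\times(0,T)
\end{equation}
with terminal datum $U_T$.

The existence proof in \cite{BLS} uses the compactness of paths of bounded energy, optimal controls, a splitting scheme for feedback controls, the superposition principle and a regularization of the minimum of two functions. The uniqueness proof uses the sup-convolution of the squared Wasserstein distance from \cite{BL}, the nonlinear Stegall lemma from \cite{BL2}, and a passage to the limit in the singular term through truncated and mollified transport maps. None of these is needed here. Our proof rests on three observations.

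First, the quantile function $X$ of a measure lies in a convex cone $\cK\subset L^2(0,1)$, on which squared distances are quadratic polynomials. They fail to be admissible test functions only because of their linear part $\la Z,X\ra$. When $Z$ is a polynomial, this is the expectation of a linear combination of order statistics, which can be smoothed by mollifying a piecewise linear function on $\R^k$. This is Lemma \ref{lem:order}. It transfers both \eqref{eq:dyson} and \eqref{eq:hjb} to $\cK$.

Second, on $\cK$ the drift $H$ is minus the subdifferential of the free entropy, and $\la H(X),X-Y\ra\le\frac12$ for all $Y\in\cK$. The first fact takes care of the limits in the singular term. The second shows that the perturbations produced by the Borwein-Preiss principle are harmless.

Third, in the comparison argument we locate a maximum point before doubling the variables. The doubling then takes place away from $t=T$, and no uniform continuity is required at the terminal time. The target problem reduces to a shift in time.

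Apart from basic real and convex analysis, we quote three classical theorems: M.~Riesz's theorem on the Hilbert transform, the Borwein-Preiss principle, and the theory of subdifferential flows in Hilbert spaces. No result of \cite{BLS,BL,BL2} is used.

Several ideas are, however, borrowed. Subdifferential flows on $\cK$ appear in \cite[Lemma 3.1]{BLS} as a tool for translating controls, and the gradient flow structure of the Dyson equation was studied by Carrillo, Ferreira and Precioso \cite{CFP}. The paths of Lemma \ref{lem:paths} come from \cite{BLS}. Penalizing by the energy that generates the drift goes back at least to Ishii \cite{Ishii}; see also Feng and Katsoulakis \cite{FK} and Daudin and Seeger \cite{DS}. Unbounded solutions are handled by truncation and convexity, following Alvarez \cite{Alvarez} and \cite{BL2}. The Borwein-Preiss principle was applied to equations on $\Pt$ by Cosso et al.\ \cite{Cosso}. For general controlled gradient flows, with a different notion of solution and methods based on Tataru's distance, see Conforti, Kraaij and Tonon \cite{CKT} and their work with Tamanini \cite{CKTT}. We have not seen order statistics used for test functions before.

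Our statements differ from the printed ones in three places. We normalize the running cost by $F\ge0$. We correct an exponent in the definition of super-solutions. Finally, we make explicit a lower bound on the class of solutions, which is weaker than the one assumed in the comparison theorem of \cite{BLS}. Section \ref{sec:hyp} shows that the result is false if any one of these adjustments is omitted.

\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the preliminary facts, including the lemma on order statistics. Section \ref{sec:dyn} identifies \eqref{eq:dyson} with an evolution equation in $\cK$, and Section \ref{sec:value} derives the continuity of the value function. The notion of solution and the comparison principle are the subject of Section \ref{sec:hjb}. The characterization is proved in Section \ref{sec:main}.

\subsection*{Notation and terminology}
We write $\cH=L^2(0,1)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, and $\cK$ for the closed convex cone of its nondecreasing elements. Points of $\cH\times\R$ are denoted by $z=(X,t)$, with $|z|^2=\|X\|^2+t^2$. We set $\Delta X=X(\omega)-X(\omega')$, and double integrals without a measure are taken over $(0,1)^2$. The second moment is $M_2$, the Wasserstein distance is $W_2$, and $\cI(\xi,\mu)$ is the infimum of $-\int xy\,d\pi$ over the couplings $\pi$ of $\xi$ and $\mu$. A measure and its density have the same name. ``Locally uniformly continuous'' means uniformly continuous on bounded sets.

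\section{Preliminary facts}\label{sec:pre}

\subsection{Quantile functions}
We identify $\mu\in\Pt$ with its quantile function, the unique $X\in\cK$ with law $\mu$, and write indifferently $F(\mu)$ or $F(X)$. Since monotone couplings are optimal on the line, if $\xi$ corresponds to $Z$, then
\[
W_2(\mu,\xi)=\|X-Z\|,\qquad M_2(\mu)=\|X\|^2,\qquad \cI(\xi,\mu)=-\la Z,X\ra .
\]
If $\mu$ has no atoms, its distribution function $R_\mu$ satisfies $R_\mu\circ X=\mathrm{id}$. Every $Y\in\cH$ is then a function of $X$, namely $Y=(Y\circ R_\mu)(X)$.

As in \cite{BLS}, a function $\phi$ on $\Pt$ or $\Pt\times(0,T)$ is of class $C^{1,1}$ if its lift $X\mapsto\phi(\mathrm{law}\,X)$, defined on all of $\cH$ or $\cH\times(0,T)$, has a Lipschitz gradient. The gradient in $X$ is $D\phi(X)=D_\mu\phi(\mu)\circ X$. The function $\|X\|^2$ is of class $C^{1,1}$. In general $\cK\ni X\mapsto\la Z,X\ra$ is not, because its lift involves a rearrangement.

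We say that a function $w$ of $X$, or of $(X,t)$, has a \emph{linear lower bound} if $w\ge-C(1+\|X\|)$ for some constant $C$.

\subsection{The free entropy and the Hilbert transform}
The free entropy is
\[
E(X)=-\frac12\iint\log|\Delta X|\ \text{ on }\ \cK,\qquad E=+\infty\ \text{ on }\ \cH\setminus\cK .
\]
It is convex, since $|\Delta X|$ depends linearly on $X\in\cK$. It is finite at $X+\sigma\,\mathrm{id}$ for $X\in\cK$ and $\sigma>0$, hence on a dense subset of $\cK$. Recall that $r-\log r>0$ and $\iint|\Delta X|\le2\|X\|$. It follows that $E$ is lower semicontinuous, by Fatou's lemma, and that, for $\sigma\in(0,1)$,
\begin{equation}\label{eq:N}
0\le N_\sigma(X):=\big|\{(\omega,\omega'):|\Delta X|\le\sigma\}\big|\le\frac{2(E(X)+\|X\|)}{|\log\sigma|}.
\end{equation}
In particular $E(X)\ge-\|X\|$, and measures of finite entropy have no atoms. Since $1-r\le\min(1,-\log r)$ for $r\ge0$, we also have, for $X,Y\in\cK$ with $E(X)<\infty$,
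\begin{equation}\label{eq:log}
\frac12\iint\Big(1-\frac{\Delta Y}{\Delta X}\Big)\le\min\Big(\frac12,\,E(Y)-E(X)\Big).
\end{equation}

For $g\in C^1(\R)$ with bounded derivative, let
\[
B(\mu,g)=\frac12\int_\R\int_\R\frac{g(x)-g(y)}{x-y}\,d\mu(x)d\mu(y),
\]
where the quotient equals $g'(x)$ on the diagonal. Let $\cD=\Pt\cap L^3$. By H\"older's inequality, $E$ is finite on $\cD$. If $\mu\in\cD$, M.~Riesz's theorem \cite[Chapter II]{Stein} says that the truncated integrals defining $H[\mu]$ converge in $L^3(\R)$. They therefore converge in $L^2(\mu)$, and symmetrizing them gives
\begin{equation}\label{eq:HB}
H(X):=H[\mu]\circ X\in\cH,\qquad \la H(X),g(X)\ra=B(\mu,g).
\end{equation}

The next lemma identifies the subdifferential of $E$. The role of $L^3$ and the argument through the Cauchy transform are known in free probability; compare \cite{Voiculescu} and \cite[Chapter 8]{MS}.

\begin{lemma}\label{lem:H}
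We have $\partial E(X)=\{-H(X)\}$ if $X\in\cD$, and $\partial E(X)=\emptyset$ otherwise. Moreover, if $X\in\cD$, then $\pi^2\int\mu^3dx\le3\|H(X)\|^2$ and
\begin{equation}\label{eq:half}
\la H(X),X-Y\ra\le\tfrac12\quad\text{for all }Y\in\cK .
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\cD$ and $Y\in\cK$. Truncating and mollifying $Y\circ R_\mu$, we find smooth nondecreasing $g_n$ with bounded derivatives such that $g_n(X)\to Y$ in $\cH$ and almost everywhere. By \eqref{eq:HB} and Fatou's lemma, $\la H(X),Y\ra\ge\frac12\iint\Delta Y/\Delta X$, while $\la H(X),X\ra=\frac12$. Thus \eqref{eq:log} gives both \eqref{eq:half} and $-H(X)\in\partial E(X)$.

Conversely, an element of $\partial E(X)$ can be written as $-h(X)$ with $h\in L^2(\mu)$, because $E(X)<\infty$. For $g$ as above and small $\eps$ of either sign, $X+\eps g(X)$ lies in $\cK$ and has entropy $E(X)-\eps B(\mu,g)+O(\eps^2)$. Hence
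\begin{equation}\label{eq:conj}
\int hg\,d\mu=B(\mu,g).
\end{equation}
Take $g(x)=(y+i\eps-x)^{-1}$ with $\eps>0$, and write $\Gamma(y)=\int g\,d\mu=r(y)-i\pi\rho(y)$. Here $r$ is real and $\rho=P_\eps*\mu$, with $P_\eps$ the Poisson kernel. Since $B(\mu,g)=\frac12\Gamma^2$, the imaginary part of \eqref{eq:conj} reads $r\rho=P_\eps*(h\mu)$. The Cauchy-Schwarz inequality then gives $r^2\rho\le P_\eps*(h^2\mu)$.

On the other hand, $\int\Gamma^3dy=0$ by Fubini's theorem and residues, as all three poles lie below the real axis. Taking imaginary parts, we obtain
\[
\pi^2\int\rho^3dy=3\int r^2\rho\,dy\le3\int h^2d\mu .
\]
Letting $\eps\to0$ shows that $\mu\in L^3$, with the stated bound. Finally $h=H[\mu]$ by \eqref{eq:HB} and \eqref{eq:conj}.
\end{proof}

The subdifferential of a lower semicontinuous convex function is monotone, and its graph is strongly-weakly sequentially closed. Therefore, for $X,Y,X_n\in\cD$,
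\begin{gather}
\la H(X)-H(Y),X-Y\ra\le0,\label{eq:mono}\\
\text{if $X_n\to\bar X$ and $H(X_n)$ is bounded, then $\bar X\in\cD$ and $H(X_n)\rightharpoonup H(\bar X)$.}\label{eq:closed}
\end{gather}

\subsection{Test functions built from order statistics}
We call \emph{polynomial} a functional $\ell(\mu)=\int f\,d\mu^{\otimes k}$, where $f$ is smooth and symmetric on $\R^k$ and has bounded first and second derivatives. Such a functional is of class $C^{1,1}$, with
\[
D_\mu\ell(\mu)(x)=k\int\partial_1f(x,\cdot)\,d\mu^{\otimes(k-1)}.
\]

\begin{lemma}\label{lem:order}
For every $Z\in\cH$ and $\eps>0$, there is a polynomial functional $\ell$ such that, for all $X\in\cK$,
\[
|\ell(X)-\la Z,X\ra|\le\eps(1+\|X\|),\qquad \|D\ell(X)-Z\|^2\le\eps\big(1+\|X\|+E(X)\big).
\]
If $Z\in\cK$, then $\ell$ can be chosen so that $D_\mu\ell(\mu)$ is nondecreasing on $\R$ for every $\mu$.
\end{lemma}

\begin{proof}
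Approximating $Z$ by a continuous function, and the latter by a Bernstein polynomial, we may assume that
\[
Z(\omega)=\sum_{i=1}^kc_i\binom{k-1}{i-1}\omega^{i-1}(1-\omega)^{k-i},
\]
with $c_1\le\dots\le c_k$ in the monotone case. Let $c=\max|c_i|$. Let $\omega_1,\dots,\omega_k$ be independent and uniform on $(0,1)$, and let $r_j$ be the rank of $\omega_j$ among them. Then $Z(\omega_j)=\mathbb E[c_{r_j}\mid\omega_j]$.

Set $f_0(x)=\frac1k\sum_ic_ix_{(i)}$, where $x_{(1)}\le\dots\le x_{(k)}$ are the ordered coordinates of $x\in\R^k$. Since $X$ is nondecreasing, we have the classical identity for expected order statistics
\[
\int f_0\,d\mu^{\otimes k}=\frac1k\sum_j\mathbb E[c_{r_j}X(\omega_j)]=\la Z,X\ra .
\]
Let $f$ be the convolution of $f_0$, in each variable, with the same mollifier supported in $(-\sigma/2,\sigma/2)$, and let $\ell(\mu)=\int f\,d\mu^{\otimes k}$. Then $|\ell(X)-\la Z,X\ra|\le c\sigma$.

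Almost everywhere, $k\partial_1f_0(x)=c_i$, where $i$ is the rank of $x_1$. Hence $|k\partial_1f|\le c$, and $\partial_1f$ is nondecreasing in $x_1$ in the monotone case. Moreover, $k\partial_1f(X(\omega_1),\dots,X(\omega_k))=c_{r_1}$ unless $|X(\omega_1)-X(\omega_j)|\le\sigma$ for some $j\ge2$. Conditioning on $\omega_1$, we get
\[
\|D\ell(X)-Z\|^2\le4c^2k\,N_\sigma(X).
\]
In view of \eqref{eq:N}, it suffices to take $\sigma$ small.
\end{proof}

\subsection{The Borwein-Preiss principle}
We use the variational principle of \cite{BP} in the following form.

\begin{theorem}\label{thm:BP}
Let $\mathcal C$ be a closed convex subset of a Hilbert space, let $f:\mathcal C\to[-\infty,\infty)$ be upper semicontinuous with finite supremum, and let $\kappa>0$. There exist $\bar z,z_0\in\mathcal C$ such that $\bar z$ maximizes $f-\kappa|\cdot-z_0|^2$ on $\mathcal C$, $f(\bar z)\ge\sup f-\kappa$ and $|\bar z-z_0|\le1$.
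\end{theorem}

Indeed, the version for complete metric spaces \cite[Theorem 2.5.2]{BZ} provides points $y_i\in\mathcal C$ such that $f-\kappa\sum_{i\ge1}2^{-i}|\cdot-y_i|^2$ attains a maximum which is at least $\sup f-\kappa$. The sum equals $|\cdot-z_0|^2$ plus a nonnegative constant, where $z_0=\sum2^{-i}y_i\in\mathcal C$.

\section{The controlled Dyson equation}\label{sec:dyn}

A pair $(\alpha,m)$ is \emph{admissible} if $m\in C([t,T];\Pt)$, $\alpha$ is Borel, $\int_t^T\int\alpha^2dm_s\,ds<\infty$, and \eqref{eq:dyson} holds weakly. The last condition means that, for $\varphi\in C_c^\infty(\R)$ and $t\le s\le s'\le T$,
\begin{equation}\label{eq:weak}
\int\varphi\,d(m_{s'}-m_s)=\int_s^{s'}\Big[\int\varphi'\alpha\,dm_r+B(m_r,\varphi')\Big]dr .
\end{equation}
By a cutoff, \eqref{eq:weak} extends to all smooth $\varphi$ with $\varphi''$ bounded. The infimum in \eqref{eq:value} is over the admissible pairs with $m_t=\mu$.

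\subsection{The equation for the quantile function}
We recall the standard theory of the equation $\dot X+\partial E(X)\ni a$, which is valid for every proper lower semicontinuous convex function on a Hilbert space. See \cite[Theorems 3.4 and 3.6, Lemmas 3.1 and 3.3, Proposition 3.6]{Brezis}. In view of Lemma \ref{lem:H}, it reads as follows.

\begin{theorem}\label{thm:brezis}
Given $X_t\in\cK$ and $a\in L^2(t,T;\cH)$, there is a unique $X\in C([t,T];\cK)\cap H^1_{\rm loc}((t,T];\cH)$ starting from $X_t$ such that $X_s\in\cD$ and $\dot X_s=H(X_s)+a_s$ for almost every $s$. We call it the trajectory with control $a$. Moreover:

(a) Two trajectories satisfy $\|X_s-X'_s\|\le\|X_t-X'_t\|+\int_t^s\|a_r-a'_r\|dr$.

(b) If $E(X_t)<\infty$, then $H(X)\in L^2(t,T;\cH)$ and $E(X_s)-E(X_t)=-\int_t^s\la H(X_r),H(X_r)+a_r\ra dr$.

(c) A curve $X\in C([t,T];\cK)$ is a trajectory with control $a$ if and only if, for all $Y\in\cD$ and $s\le s'$,
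\[
\tfrac12\|X_{s'}-Y\|^2-\tfrac12\|X_s-Y\|^2\le\int_s^{s'}\la a_r+H(Y),X_r-Y\ra dr .
\]
\end{theorem}

\begin{proposition}\label{prop:equiv}
If $(\alpha,m)$ is admissible, then the quantile functions $X_s$ of $m_s$ form a trajectory with control $a_s=\alpha(X_s,s)$. Every trajectory arises in this way.
\end{proposition}

\begin{proof}
Given a trajectory, let $\alpha(\cdot,s)=a_s\circ R_{m_s}$. Since $m_s$ has no atoms for almost every $s$, we have $\alpha(X_s,s)=a_s$, and \eqref{eq:weak} follows from the chain rule and \eqref{eq:HB}.

Now let $(\alpha,m)$ be admissible. For every polynomial functional $\ell$,
\begin{equation}\label{eq:chain}
\ell(m_{s'})-\ell(m_s)=\int_s^{s'}\big[\la D\ell(X_r),a_r\ra+B(m_r,D_\mu\ell(m_r))\big]dr .
\end{equation}
Indeed, the left side equals $\int\varphi\,d(m_{s'}-m_s)$ with $\varphi(x)=\sum_{j=0}^{k-1}\int f(x,\cdot)\,d(m_s^{\otimes j}\otimes m_{s'}^{\otimes(k-1-j)})$. As $s,s'\to r$, the functions $\varphi'$ and $\varphi''$ converge boundedly and pointwise to $D_\mu\ell(m_r)$ and its derivative. So \eqref{eq:chain} follows by applying \eqref{eq:weak} on each interval of a partition whose mesh tends to $0$.

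We first take $\ell(m)=\frac12\int\!\!\int\zeta(x-y)\,dm(x)dm(y)$, where $\zeta(x)=(\sigma^2+x^2)^{1/2}$ and $\sigma\in(0,1)$. Then $D_\mu\ell(m)=\zeta'*m$ is bounded by $1$. Since $\zeta$ is convex and $\zeta''\ge1/(3\sigma)$ on $[-\sigma,\sigma]$,
\[
B(m,\zeta'*m)\ge\frac1{6\sigma}\int m([y-\sigma,y+\sigma])^2\,dm(y)\ge\frac{N_\sigma(m)^2}{6\sigma}.
\]
Thus \eqref{eq:chain} gives $\int_t^TN_\sigma(X_r)dr\le C\sqrt\sigma$. As $2E\le\int_0^1N_\sigma\,d\sigma/\sigma$, the map $r\mapsto E(X_r)$ is integrable.

Next fix $Y\in\cD$, and let $\ell_n$ be given by the monotone case of Lemma \ref{lem:order}, with $Z=Y$ and $\eps=1/n$. Then $D\ell_n(X_r)\to Y$ in $L^2(t,T;\cH)$, hence almost everywhere along a subsequence. The integrand of $B(m_r,D_\mu\ell_n(m_r))$ is nonnegative, so \eqref{eq:chain} and Fatou's lemma give
\[
\la Y,X_{s'}-X_s\ra\ge\int_s^{s'}\Big[\la Y,a_r\ra+\frac12\iint\frac{\Delta Y}{\Delta X_r}\Big]dr .
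\]
We subtract this from \eqref{eq:weak} with $\varphi=x^2/2$, and use \eqref{eq:log}, to find
\[
\tfrac12\|X_{s'}-Y\|^2-\tfrac12\|X_s-Y\|^2\le\int_s^{s'}\big[\la a_r,X_r-Y\ra+E(Y)-E(X_r)\big]dr .
\]
Since $E(Y)-E(X_r)\le\la H(Y),X_r-Y\ra$, Theorem \ref{thm:brezis}(c) applies.
\end{proof}

\subsection{Three properties of the trajectories}
For $a=0$, the first estimate below is known; see \cite{BV} and \cite[Section 2]{BLS}. The other two constructions are taken from the proofs of Theorem 6.1 and Proposition 4.1 of \cite{BLS}. We write $\|a\|_{L^2}$ for the norm of $L^2(t,T;\cH)$.

\begin{lemma}\label{lem:paths}
Let $X$ be a trajectory on $[t,T]$ with control $a$, and let $Y\in\cK$.

(i) We have $\|X_s-X_t\|\le\sqrt{s-t}\,(1+\|a\|_{L^2})$.

(ii) Let $d=\|X_t-Y\|$. There is a trajectory $X'$ from $Y$ to $X_T$, with control $a'$, such that $\|X'_s-X_s\|\le d$ for all $s$ and $\|a'-a\|_{L^2}\le d/\sqrt{T-t}$.

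(iii) If $E(Y)<\infty$, there is a trajectory on $[t,T]$ from $Y$ to $Y$ whose control is bounded in $L^2$ for $t\in[0,T)$ and tends to $0$ in norm as $t\to T$.
\end{lemma}

\begin{proof}
(i) If $a=0$, then $\frac d{ds}\|X_s-X_t\|^2\le1$ by \eqref{eq:half}. The general case follows from Theorem \ref{thm:brezis}(a).

(ii) By Theorem \ref{thm:brezis}(a) and Picard iteration on each $[t,T']$ with $T'<T$, there is a trajectory $X'$ on $[t,T)$ starting from $Y$ with control $a'_s=a_s+(X_s-X'_s)/(T-s)$. By \eqref{eq:mono}, $\|X_s-X'_s\|/(T-s)$ is nonincreasing, hence at most $d/(T-t)$. All the claims follow.

(iii) Let $(S_r)_{r\ge0}$ be the uncontrolled trajectory from $Y$. The curve $s\mapsto S_{\min(s-t,T-s)}$ is a trajectory, with control $0$ on the first half of $[t,T]$ and $-2H(S_{T-s})$ on the second half. The squared norm of this control is $4\int_0^{(T-t)/2}\|H(S_r)\|^2dr$, and we conclude by Theorem \ref{thm:brezis}(b).
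\end{proof}

\section{The value function of the controlled Dyson equation}\label{sec:value}

From now on we assume that
\begin{equation}\label{eq:F}
F\text{ is nonnegative and locally uniformly continuous.}
\end{equation}
For $F$ bounded from below the sign is a normalization, since replacing $F$ by $F+c$ replaces $U$ by $U+c(T-t)$. As the balls of $\cK$ are convex, $F$ is bounded on bounded sets.

We treat two problems together. In the \emph{regular problem}, $U_T$ is continuous and has a linear lower bound. In the \emph{target problem}, $U_T=\mathbf 1_\nu$ with $E(\nu)<\infty$. By Proposition \ref{prop:equiv},
\begin{equation}\label{eq:dpp}
U(X,t)=\inf_a\Big\{\int_t^s\Big[\frac12\|a_r\|^2+F(X_r)\Big]dr+U(X_s,s)\Big\}
\end{equation}
for $s=T$, where $U(\cdot,T)=U_T$ and the trajectories start from $X$ at time $t$. Since trajectories can be restricted and concatenated, \eqref{eq:dpp} holds for all $s\in[t,T]$. This is the dynamic programming principle.

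\begin{proposition}\label{prop:cont}
(i) In both problems, $U$ has a linear lower bound, and it is finite and locally uniformly continuous on $\cK\times[0,T-h]$ for every $h\in(0,T)$.

(ii) In the regular problem, $U$ is continuous on $\cK\times[0,T]$.

(iii) In the target problem, $U\ge0$, $\lim_{t\to T}U(\nu,t)=0$ and $U(\mu,t)\ge\dfrac{W_2^2(\mu,\nu)}{4(T-t)}-\dfrac12$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:paths}(i) and the lower bound on $U_T$, the total cost of a control $a$ used from $(X,t)$ is at least
\begin{equation}\label{eq:coercive}
\tfrac14\|a\|_{L^2}^2-C(1+\|X\|).
\end{equation}
This gives the linear lower bound.

Fix $Y$ at which $E$ and $U_T$ are finite. Applying Lemma \ref{lem:paths}(ii) to the loop at $Y$ given by Lemma \ref{lem:paths}(iii), we see that $U$ is bounded on bounded subsets of $\cK\times[0,T-h]$. On such a set, the controls that are optimal up to $1$ are bounded in $L^2$ by \eqref{eq:coercive}, and their trajectories stay in a bounded set. Applying Lemma \ref{lem:paths}(ii) to them, and using \eqref{eq:F}, we obtain a modulus of continuity in $X$ which is uniform on that set.

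For $t<s\le T-h$, \eqref{eq:dpp} gives $U(X,t)\le C(s-t)+U(X_s,s)$ along the uncontrolled trajectory. It also gives $U(X,t)+\eps\ge U(X_s,s)$ along an $\eps$-optimal one. In both cases $\|X_s-X\|\le C\sqrt{s-t}$, so the modulus in $X$ yields one in $t$. This proves (i).

For (ii), let $(X,t)\to(\bar X,T)$. The control $0$ shows that $\limsup U(X,t)\le U_T(\bar X)$. Almost optimal controls are therefore bounded in $L^2$, and their endpoints tend to $\bar X$ by Lemma \ref{lem:paths}(i). Hence $\liminf U(X,t)\ge U_T(\bar X)$.

Finally, (iii) follows from $F\ge0$ and from parts (iii) and (i) of Lemma \ref{lem:paths}.
\end{proof}

\section{The Hamilton-Jacobi-Bellman equation and the comparison principle}\label{sec:hjb}

\subsection{The notion of viscosity solution}
For $X\in\cD$ and $p\in\cH$, let
\[
G(X,p)=\tfrac12\|p\|^2-\la p,H(X)\ra,
\]
so that \eqref{eq:hjb} reads $-\partial_tU+G(X,DU)=F$. Writing $H=H(X)$ and completing the square, we have, for $\tau<2$,
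\begin{equation}\label{eq:square}
G(X,p+\tau H)=\frac{\|p\|^2}{2-\tau}-\la p,H\ra-\frac{\tau(2-\tau)}2\Big\|H-\frac p{2-\tau}\Big\|^2 .
\end{equation}

\begin{definition}\label{def:visc}
Let $u,v$ be continuous on $\Pt\times(0,T)$. Below, $\phi$ ranges over $C^{1,1}(\Pt\times(0,T))$ and $\xi$ over $\Pt$.

(i) The function $u$ is a \emph{sub-solution} to \eqref{eq:hjb} if, whenever $A\in\R\cup\{+\infty\}$, $\delta,\eta>0$, $M_2(\xi)\le\eta$, and $u\wedge A-\phi-\delta E-\cI(\xi,\cdot)$ has a global maximum at $(X,t)$, we have $X\in\cD$ and, at that point,
\begin{equation}\label{eq:sub}
-\partial_t\phi+G(X,D\phi-\delta H)\le F+\frac\eta2+\sqrt\eta\,\big(\|D\phi\|+(1+\delta)\|H\|\big).
\end{equation}

(ii) The function $v$ is a \emph{super-solution} to \eqref{eq:hjb} if, whenever $\delta\in(0,1)$, $0<\eta<\min(\frac14,\frac{\delta(1-\delta)}2)$, $M_2(\xi)\le\eta^2$, and $v-\phi+\delta E+\cI(\xi,\cdot)$ has a global minimum at $(X,t)$, we have $X\in\cD$ and, at that point,
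\begin{equation}\label{eq:super}
-\partial_t\phi+G(X,D\phi+\delta H)\ge F-\eta\Big(\frac12+\frac{\|D\phi+\delta H\|^2}{1-2\eta}+\|H\|^2\Big).
\end{equation}

(iii) A \emph{viscosity solution} is both a sub-solution and a super-solution.
\end{definition}

These are the inequalities of \cite[Definition 5.1]{BLS}, with the terms regrouped. That definition also records a bound on $\int\mu^3dx$. Such a bound follows from Lemma \ref{lem:H}, because each inequality bounds $\|H\|$ in terms of $\delta$, $\eta$, and the values of $F$, $\partial_t\phi$ and $\|D\phi\|$ at the point.

In (ii), \cite{BLS} prints $M_2(\xi)\le\eta$, but the existence proof there uses that $\cI(\xi,\cdot)$ is $\eta$-Lipschitz, which corresponds to $M_2(\xi)\le\eta^2$. The printed notion is more restrictive, so our uniqueness results cover it as well.

\subsection{The viscosity inequalities on the cone}
Let $w:\cK\times(0,T)\to[-\infty,\infty)$ be finite at $\bar z$. We write $(p,b)\in D^+w(\bar z)$ if $(p,b)\in\cH\times\R$ and
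\[
w(z)\le w(\bar z)+\la(p,b),z-\bar z\ra+O(|z-\bar z|^2)\quad\text{as }z\to\bar z .
\]
We also set $D^-(-w)=-D^+w$.

\begin{lemma}\label{lem:local}
Let $u$ be a sub-solution, and let $v$ be a super-solution with a linear lower bound. For all $A\in\R$ and $\delta\in(0,1)$,
\begin{align}
(p,b)\in D^+(u\wedge A-\delta E)(X,t)\ &\Longrightarrow\ X\in\cD\ \text{ and }\ {-b}+\frac{\|p\|^2}{2+\delta}-\la p,H(X)\ra\le F(X),\label{eq:S+}\\
(p,b)\in D^-(v+\delta E)(X,t)\ &\Longrightarrow\ X\in\cD\ \text{ and }\ {-b}+\frac{\|p\|^2}{2-\delta}-\la p,H(X)\ra\ge F(X).\label{eq:S-}
\end{align}
\end{lemma}

\begin{proof}
Let $w=u\wedge A-\delta E$ and $(p,b)\in D^+w(\bar z)$, where $\bar z=(\bar X,\bar t)$. The function $w$ is upper semicontinuous, and
\begin{equation}\label{eq:wbound}
w\le C(1+\|X\|)-\delta E\le(C+1)(1+\|X\|).
\end{equation}
Hence, for $L$ large, $\psi(z)=\la(p,b),z-\bar z\ra+L|z-\bar z|^2$ satisfies $w-\psi\le w(\bar z)-|\cdot-\bar z|^2$ everywhere. This remains true on $\cK\times[0,T]$ once $w$ is extended by its upper limits.

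The function $\psi$ is the sum of $L\|X\|^2$, a quadratic polynomial in $t$, and $\la Z,X\ra$ with $Z=p-2L\bar X$. Let $\psi_n\in C^{1,1}$ be obtained by replacing $\la Z,X\ra$ with the functional of Lemma \ref{lem:order} for $\eps=1/n$. Theorem \ref{thm:BP} gives $z_n,z'_n\in\cK\times[0,T]$ such that $|z_n-z'_n|\le1$, $z_n$ maximizes $w-\psi_n-\frac1n|\cdot-z'_n|^2$, and
\[
w(\bar z)-\frac{3+\|\bar X\|+\|X_n\|}n\le(w-\psi)(z_n)\le w(\bar z)-|z_n-\bar z|^2 .
\]
It follows that $z_n\to\bar z$ and $w(z_n)\to w(\bar z)$. In particular, for large $n$, $t_n\in(0,T)$ and $E(X_n)$ is bounded, by \eqref{eq:wbound}.

Let $\phi_n=\psi_n+\frac1n(\|X\|^2+(t-t'_n)^2)$, and let $\xi_n$ be the law of $2X'_n/n$. Since $X'_n\in\cK$, the point $z_n$ is a global maximum of $w-\phi_n-\cI(\xi_n,\cdot)$. Moreover $M_2(\xi_n)\le\eta_n^2\le\eta_n$ for some positive $\eta_n\to0$. By Lemma \ref{lem:order} and the bound on $E(X_n)$, the gradient $(p_n,b_n)$ of $\phi_n$ at $z_n$ converges strongly to $(p,b)$.

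Now \eqref{eq:sub} and \eqref{eq:square} give, with $H_n=H(X_n)$,
\[
-b_n+\frac{\|p_n\|^2}{2+\delta}-\la p_n,H_n\ra+\frac{\delta(2+\delta)}2\Big\|H_n-\frac{p_n}{2+\delta}\Big\|^2\le F(X_n)+o(1)(1+\|H_n\|^2).
\]
Thus $H_n$ is bounded. We drop the last term on the left and pass to the limit using \eqref{eq:closed}. This proves \eqref{eq:S+}.

For \eqref{eq:S-}, the function $w=-v-\delta E$ also satisfies \eqref{eq:wbound}, and $(-p,-b)\in D^+w(\bar z)$. The same construction yields global minima $z_n$ of $v+\phi_n+\delta E+\cI(\xi_n,\cdot)$, at which the gradient of $-\phi_n$ tends to $(p,b)$. We conclude as before, using \eqref{eq:super} and \eqref{eq:square} with $\tau=\delta$.
\end{proof}

The properties \eqref{eq:S+} and \eqref{eq:S-}, always understood for all $A$ and $\delta$, are local. They are preserved by adding a constant, by translation in time, and by restriction to a shorter time interval.

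\subsection{The comparison principle}

\begin{theorem}\label{thm:comp}
Let $u\in C(\cK\times(0,T])$ satisfy \eqref{eq:S+}, and let $v\in C(\cK\times(0,T))$ satisfy \eqref{eq:S-} and have a linear lower bound. Assume that one of them is uniformly continuous near each point of $\cK\times(0,T)$, and that
\[
u(X,T)\le\liminf_{z\to(X,T)}v(z)\quad\text{for all }X\in\cK .
\]
Then $u\le v$ on $\cK\times(0,T)$.
\end{theorem}

\begin{proof}
It suffices to treat $u\wedge A$ for each $A\in\R$, so we assume that $u\le A$. We define $v(\cdot,T)$ as the above lower limit. Let
\[
\chi(X,t)=\frac{M+\|X\|^2}{4t},
\]
where $M\ge2T$ is so large that $v+\chi\ge0$. Fix $\theta\in(0,1)$, and set $\lambda=1-\theta$ and $f=\lambda u-v-\theta\chi$. With $f(\cdot,0)=-\infty$, this function is upper semicontinuous and bounded from above on $\cK\times[0,T]$. At $t=T$, we have $f\le-\theta(v+\chi)\le0$. We show that $f\le0$ everywhere, which gives the result as $\theta\to0$.

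\emph{Localization.} Suppose that $\sup f>0$. Choose $\kappa\in(0,\sup f)$ such that
\begin{equation}\label{eq:kappa}
4\kappa+\frac{4\kappa^2}\theta<\frac\theta{4T},
\end{equation}
and let $\bar z,z_0$ be given by Theorem \ref{thm:BP}. Then $f(\bar z)>0$, so $\bar t\in(0,T)$. With $q=\kappa|\cdot-z_0|^2+\kappa|\cdot-\bar z|^2$, we have
\begin{equation}\label{eq:strict}
f-q\le(f-q)(\bar z)-\kappa|\cdot-\bar z|^2,\qquad|\nabla q(\bar z)|\le2\kappa .
\end{equation}

\emph{Doubling.} Let $Q\subset\cK\times(0,T)$ be a closed ball of $\cK\times\R$ centered at $\bar z$, on which $u$ and $v$ are bounded and one of them is uniformly continuous. On $Q\times Q$, consider
\[
\Phi_\eps(z,z')=\lambda(u-\eps E)(z)-(v+\eps E)(z')-(\theta\chi+q)(z)-\frac{|z-z'|^2}{2\eps}.
\]
Theorem \ref{thm:BP} gives a maximum point $(z,z')$ of $\Phi_\eps-\eps|\cdot-(z_1,z_1')|^2$, where $z_1,z_1'\in Q$, such that $\Phi_\eps(z,z')\ge\sup\Phi_\eps-\eps$. All these points depend on $\eps$, and $o(1)$ refers to $\eps\to0$.

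Evaluating $\Phi_\eps$ on the diagonal, at points of finite entropy near $\bar z$, shows that $\Phi_\eps(z,z')\ge(f-q)(\bar z)-o(1)$. Since $E$ is bounded from below on $Q$, it follows that $|z-z'|\to0$. By the uniform continuity, $\Phi_\eps(z,z')$ is then at most $o(1)$ plus the value of $f-q$ at $z$ or at $z'$. Hence \eqref{eq:strict} forces $z,z'\to\bar z$.

For small $\eps$, we therefore have $(p,b)\in D^+(u-\eps E)(z)$ and $(p',b')\in D^-(v+\eps E)(z')$, where
\[
\lambda(p,b)=\frac{z-z'}\eps+\theta\Big(\frac X{2t},-\frac{M+\|X\|^2}{4t^2}\Big)+\nabla q(z)+2\eps(z-z_1),\qquad
(p',b')=\frac{z-z'}\eps-2\eps(z'-z_1').
\]
We multiply \eqref{eq:S+} by $\lambda$ and subtract \eqref{eq:S-}, both with $\delta=\eps$. Since $\lambda F(X)-F(X')\to-\theta F(\bar X)\le0$,
\begin{equation}\label{eq:three}
\big[b'-\lambda b\big]+\Big[\frac{\lambda\|p\|^2}{2+\eps}-\frac{\|p'\|^2}{2-\eps}\Big]-\big[\la\lambda p,H(X)\ra-\la p',H(X')\ra\big]\le o(1).
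\end{equation}

\emph{Conclusion.} The first bracket is at least
\[
\frac{\theta(M+\|X\|^2)}{4t^2}-2\kappa-o(1).
\]
For the second, we use $\frac{\|x+y\|^2}{c_1+c_2}\le\frac{\|x\|^2}{c_1}+\frac{\|y\|^2}{c_2}$ with $x=\lambda p$, $x+y=p'$, $c_1=\lambda(2+\eps)$ and $c_2=2-\eps-c_1\to2\theta$. This bracket is thus at least
\[
-\frac{\|\lambda p-p'\|^2}{c_2}\ge-\frac1{2\theta}\Big(\frac{\theta\|X\|}{2t}+2\kappa\Big)^2-o(1)\ge-\frac{\theta\|X\|^2}{4t^2}-\frac{4\kappa^2}\theta-o(1).
\]
In the third bracket, the contribution of $(X-X')/\eps$ is nonpositive by \eqref{eq:mono}. Every other term is a positive multiple of $\la X-Y,H(X)\ra$ or $\la X'-Y,H(X')\ra$ with $Y\in\cK$. By \eqref{eq:half}, this bracket is at most $\theta/(4t)+2\kappa+2\eps$.

Inserting the three bounds in \eqref{eq:three} and letting $\eps\to0$, we find
\[
\frac\theta{4T}\le\frac{\theta(M-\bar t)}{4\bar t^{\,2}}\le4\kappa+\frac{4\kappa^2}\theta,
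\]
which contradicts \eqref{eq:kappa}.
\end{proof}

\section{The value function as the unique viscosity solution}\label{sec:main}

\subsection{The viscosity sub- and super-solution properties}

\begin{proposition}\label{prop:exist}
In both problems, $U$ is a viscosity solution to \eqref{eq:hjb}.
\end{proposition}

\begin{proof}
Let $(\bar X,\bar t)$ be an extremum point as in Definition \ref{def:visc}. Since $U$ is finite, $E(\bar X)<\infty$. Let $Z$ be the quantile function of $\xi$. In the sub-solution case, set $\tau=-\delta$ and $\psi=\phi-\la Z,\cdot\ra$, so that $(\bar X,\bar t)$ maximizes $U\wedge A-(\psi-\tau E)$. In the super-solution case, set $\tau=\delta$ and $\psi=\phi+\la Z,\cdot\ra$, so that it minimizes $U-(\psi-\tau E)$.

Let $p=D\phi\mp Z$ and $b=\partial_t\phi$ be the corresponding derivatives of $\psi$ at $(\bar X,\bar t)$. For $a,h\in\cH$, let
\[
\Lambda(a,h)=b+F(\bar X)+\tfrac12\|a\|^2+\la p+\tau h,a+h\ra .
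\]
If $\bar X\in\cD$ and $H=H(\bar X)$, then
\begin{equation}\label{eq:min}
\min_a\Lambda(a,H)=b+F(\bar X)-G(\bar X,p+\tau H).
\end{equation}

Consider a trajectory from $(\bar X,\bar t)$, write $H_s=H(X_s)$, and set
\[
J_\theta=\int_{\bar t}^{\bar t+\theta}\Big[\frac12\|a_s\|^2+F(X_s)\Big]ds+(\psi-\tau E)(X_{\bar t+\theta},\bar t+\theta)-(\psi-\tau E)(\bar X,\bar t).
\]
We expand $\psi$ to first order. The error is $O(\theta^2+\|X_{\bar t+\theta}-\bar X\|^2)$, and $\|X_{\bar t+\theta}-\bar X\|^2\le\theta\int_{\bar t}^{\bar t+\theta}\|a_s+H_s\|^2ds$. Using Theorem \ref{thm:brezis}(b) for $E$ and Lemma \ref{lem:paths}(i) for $F$, we obtain
\begin{equation}\label{eq:J}
J_\theta=\int_{\bar t}^{\bar t+\theta}\big[\Lambda(a_s,H_s)+o(1)(1+\|a_s+H_s\|^2)\big]ds .
\end{equation}
Here $o(1)$ does not depend on $s$, and it tends to $0$ with $\theta$, uniformly over controls bounded in $L^2$.

\emph{The sub-solution property.} Take a constant control $a\in\cH$. Since the running cost is nonnegative, the inequality ``$\le$'' in \eqref{eq:dpp} also holds for $U\wedge A$. By maximality, $J_\theta\ge0$. Hence there is $s\in(\bar t,\bar t+\theta)$, with $X_s\in\cD$, at which the integrand in \eqref{eq:J} is nonnegative.

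As $\tau<0$, these $H_s$ remain bounded when $\theta\to0$. By \eqref{eq:closed}, $\bar X\in\cD$ and $H_s\rightharpoonup H$. Since $\Lambda(a,\cdot)$ is concave and continuous, $\Lambda(a,H)\ge0$. As $a$ is arbitrary, \eqref{eq:min} gives $-b+G(\bar X,P-Z)\le F(\bar X)$, where $P=D\phi-\delta H$. This implies \eqref{eq:sub}, because $\|Z\|\le\sqrt\eta$ and
\[
G(\bar X,P)\le G(\bar X,P-Z)+\|Z\|\,\|P-H\| .
\]

\emph{The super-solution property.} For each $\theta$, take a control which is optimal for $U(\bar X,\bar t)$ up to $\theta^2$. These controls are bounded in $L^2$ by \eqref{eq:coercive}. By \eqref{eq:dpp} and minimality, $J_\theta\le\theta^2$. Hence there is $s\in(\bar t,\bar t+\theta)$, with $X_s\in\cD$, at which the integrand in \eqref{eq:J} is at most $\theta$.

The quadratic part $\frac12\|a\|^2+\delta\la h,a\ra+\delta\|h\|^2$ of $\Lambda$ is coercive, since $0<\delta<1$. Thus $\Lambda$ is convex, and these $(a_s,H_s)$ remain bounded when $\theta\to0$. By \eqref{eq:closed}, $\bar X\in\cD$, and $(a_s,H_s)\rightharpoonup(\bar a,H)$ along a subsequence, with $\Lambda(\bar a,H)\le0$. Then \eqref{eq:min} gives $-b+G(\bar X,P+Z)\ge F(\bar X)$, where now $P=D\phi+\delta H$. This implies \eqref{eq:super}, because $\|Z\|\le\eta$ and, by Young's inequality,
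\[
G(\bar X,P+Z)-G(\bar X,P)\le\eta\Big(\|P\|+\frac\eta2+\|H\|\Big)\le\eta\Big(\frac{\|P\|^2}{1-2\eta}+\|H\|^2+\frac12\Big).\qedhere
\]
\end{proof}

\subsection{The characterization}
We begin with the regular problem.

\begin{theorem}\label{thm:regular}
Assume \eqref{eq:F}, and let $U_T$ be continuous with a linear lower bound. Then $U$ is the unique viscosity solution to \eqref{eq:hjb} which is continuous on $\Pt\times[0,T]$, has a linear lower bound, and equals $U_T$ at $t=T$.

More precisely, let $u,v\in C(\Pt\times[0,T])$. If $u$ is a sub-solution and $u(\cdot,T)\le U_T$, then $u\le U$. If $v$ is a super-solution with a linear lower bound and $v(\cdot,T)\ge U_T$, then $v\ge U$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:cont} and \ref{prop:exist}, $U$ is such a solution, and it is uniformly continuous near each point with $t<T$. By Lemma \ref{lem:local}, Theorem \ref{thm:comp} applies to the pairs $(u,U)$ and $(U,v)$. The inequalities extend to $t=0$ by continuity.
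\end{proof}

In \cite[Theorem 6.2]{BLS}, $U_T$ is locally uniformly continuous, and it is either uniformly continuous or bounded from below by $\eps W_2^2(\cdot,\nu)-C$. In both cases it has a linear lower bound. Taking $U_T=v(\cdot,T)$ in Theorem \ref{thm:regular} also shows that $u(\cdot,T)\le v(\cdot,T)$ implies $u\le v$. This is the comparison principle \cite[Theorem 5.2]{BLS} for continuous functions, without its assumptions of uniform continuity or coercivity.

We turn to the target problem.

\begin{theorem}\label{thm:target}
Assume \eqref{eq:F}, and let $U_T=\mathbf 1_\nu$ with $E(\nu)<\infty$. Then $U$ is the unique viscosity solution $V\in C(\Pt\times[0,T))$ to \eqref{eq:hjb} which has a linear lower bound and satisfies
\begin{equation}\label{eq:terminal}
\lim_{t\to T}V(\nu,t)=0,\qquad\liminf_{(\mu',t)\to(\mu,T)}V(\mu',t)\ge\mathbf 1_\nu(\mu)\ \text{ for all }\mu\in\Pt .
\end{equation}
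\end{theorem}

\begin{proof}
By Propositions \ref{prop:cont} and \ref{prop:exist}, $U$ is such a solution. Let $V$ be another one, and let $(V_1,V_2)$ be $(U,V)$ or $(V,U)$. For $h\in(0,T)$, the functions
\[
u(\mu,t)=V_1(\mu,t)-V_1(\nu,T-h),\qquad v(\mu,t)=V_2(\mu,t+h)
\]
satisfy the assumptions of Theorem \ref{thm:comp} with terminal time $T-h$. This follows from Lemma \ref{lem:local}, \eqref{eq:terminal} and the inequality $u(\cdot,T-h)\le\mathbf 1_\nu$. Hence $u\le v$, and letting $h\to0$ gives $V_1\le V_2$.
\end{proof}

The solutions in \cite[Theorem 6.3]{BLS} satisfy $V\ge-C(T-t)$ and, as $t\to T$, $V(\nu,t)\to0$ and $V\to\infty$ locally uniformly away from $\nu$. These conditions imply ours. They are also required there to be locally uniformly continuous for $t<T$ and bounded from below by $C^{-1}W_2^2(\cdot,\nu)-C$. By Proposition \ref{prop:cont}, $U$ has all these properties, so it is the unique solution in that class too.

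\subsection{On the three adjustments}\label{sec:hyp}
The following remarks are not used in the proofs.

\textbf{The sign of $F$.} Because of the truncation in Definition \ref{def:visc}(i), a continuous sub-solution $u$ can exist only if $F\ge0$. Indeed, let $X\in\cD$ and $A<u(X,t)$. Then $u\wedge A$ is constant near $(X,t)$, so $(\delta H(X),0)\in D^+(u\wedge A-\delta E)(X,t)$. Lemma \ref{lem:local} uses only the continuity of $F$, and \eqref{eq:S+} with $\delta\to0$ gives $F\ge0$ on the dense set $\cD$. If only $F\ge-c$ is known, our theorems characterize $U$ through $U+c(T-t)$.

\textbf{The exponent in the definition of super-solutions.} Let $F=0$ and $U_T=\la X,1\ra$. Since $\la H(X),1\ra=0$, we have $U=\la X,1\ra-(T-t)/2$. Let $\xi$ be the Dirac mass at $\sqrt\eta$, so that $M_2(\xi)=\eta$, and let
\[
\phi=(1-\sqrt\eta)\la X,1\ra+\frac t2-\frac\delta2\|X\|^2 .
\]
Then $U-\phi+\delta E+\cI(\xi,\cdot)=\delta(E+\frac12\|X\|^2)-T/2$. This strongly convex function of $X$ has a minimum point, at which $H(X)=X$. There the left side of \eqref{eq:super} equals $-\sqrt\eta+\eta/2$, while the right side is $O(\eta)$. So $U$ would not be a super-solution if $M_2(\xi)\le\eta$ were allowed.

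\textbf{The lower bound on the solutions.} Let $F=0$ and $U_T=0$, so that $U=0$. Set $V(X,t)=f(\la X,1\ra,t)$, where
\[
f(x,t)=-\frac{T-t}{8T}\,\frac y{t+1/y},\qquad y=1+x^2 .
\]
Then $V$ is continuous on $\Pt\times[0,T]$ and vanishes at $t=T$. Differentiating, we find
\[
\frac12f_x^2\le\frac{T-t}{8T}\,\frac y{(t+1/y)^2}\le f_t .
\]
Hence $V$ satisfies the inequality ``$\le$'' in \eqref{eq:dpp}, and the proof of Proposition \ref{prop:exist} shows that it is a sub-solution. Since $f(x,0)=-(1+x^2)^2/8$, every function $V-\phi+\delta E+\cI(\xi,\cdot)$ is unbounded from below along the translates of a measure of finite entropy. Thus $V$ is vacuously a super-solution, and uniqueness fails among all continuous functions.

\end{document}
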